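\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SAT}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ends}[1]{\mathcal{E}(#1)}
\newcommand{\EndsFin}[1]{\mathcal{E}_{<\infty}(#1)}
\newcommand{\EndsInf}[1]{\mathcal{E}_{\infty}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Ends of stationary spaces via path reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levit and Silman showed that a stationary random metric measure space has $0,1,2$ or a Cantor space of infinite-volume ends, and that its finite-volume ends are either absent or dense. We give a short proof of this theorem and of the ``no geometric core'' principle behind it. A telescoping sum shows that expected hitting times are locally integrable. Reversing the paths of the random walk then bounds the volume of any region with compact boundary that avoids the target.
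\end{abstract}

\maketitle

\section{Introduction}

Consider a random pointed metric measure space $(M,p)$. It is \emph{stationary} if its law does not change when the base point takes one step of a random walk on $M$. Stationary random graphs, manifolds and Schreier graphs are the basic examples. The walk is described by a Markov kernel, which is called \emph{good} if it is reversible, bounded, centralized and irreducible (Definition \ref{def:good}).

Stationarity restricts the space of ends $\Ends{M}$. Write $\EndsFin{M}$ for the set of ends that have a neighborhood of finite volume, and $\EndsInf{M}$ for the remaining ends. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Levit--Silman {\cite[Theorem 1.1]{LS}}]
\label{thm:ends}
Let $K$ be a good Markov kernel and $\nu$ a $K$-stationary probability measure concentrated on length spaces. For $\nu$-almost every $(M,p)$:
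\begin{enumerate}
\item The space $\EndsInf{M}$ has at most two points or is a Cantor space.
\item The set $\EndsFin{M}$ is empty or dense in $\Ends{M}$.
\end{enumerate}
\end{theorem}

The statement in \cite{LS} also asks that $M$ be Freudenthal, which is automatic for proper length spaces. We reprove the other main result of that paper as well, in the following form.

\begin{theorem}[No geometric core {\cite[Theorem 4.3]{LS}}]
\label{thm:core}
Let $K$ and $\nu$ be as in Theorem \ref{thm:ends}, and let $A$ be a Borel set of pointed metric measure spaces. For $\nu$-almost every $(M,p)\in A$, every Borel set $U\subset M$ with compact boundary and infinite volume contains a point $q$ with $(M,q)\in A$.
\end{theorem}

A \emph{geometric core} in the sense of \cite{LS} is a Borel set $A$ for which this conclusion fails at every $(M,p)\in A$. So Theorem \ref{thm:core} says that geometric cores are null. The applications to graphs, subgroups and surfaces in \cite{LS} are derived there from these two theorems, and we do not repeat them.

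\subsection{Method of proof}
Let $h$ be the expected time that the walk needs to reach $A$. Theorem \ref{thm:core} comes from two inequalities. The first follows from stationarity by a telescoping sum:
\[
\int_A K^n h \dd\nu\le n \qquad\text{for all } n\ge 1.
\]
It implies that $h$ is locally integrable on almost every $(M,p)\in A$. For such a space, let $U\subset M$ be a set that avoids $A$, and let $C$ be the set of points within one step of $\partial U$. A walk started in $U$ must leave $U$, and it does so from a point of $C$. Running these paths backwards gives the second inequality:
\[
\vol(U)\le\int_C h\dd\vol .
\]
If $\partial U$ is compact then the right-hand side is finite, which is the theorem.

The proof in \cite{LS} also rests on expected return times. It enlarges $A$, builds an auxiliary ``mirrored'' space with a new measure and a new kernel, and couples the walks on the two spaces. It then applies two theorems of Meyn and Tweedie \cite{MT}, one for finite and one for infinite invariant measures, and passes to saturations of null sets. None of these steps is needed here. From probability theory we use only the Markov property.

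To deduce Theorem \ref{thm:ends}, we apply Theorem \ref{thm:core} directly at the base point, to two simple properties of the complement of a ball. That these properties are Borel is a routine matter, of a kind taken for granted in \cite{LS}. We check it in Appendix \ref{appendix} for completeness.

\subsection{Related works}
Both theorems above are due to Levit and Silman. Our use of the centralization hypothesis in Lemma \ref{lem:local} is essentially theirs. The two displayed inequalities are variants of Kac's return time formula \cite{Kac}, and telescoping and time reversal are classical ways to prove such formulas. The contribution of this note is to combine them into a direct argument on the original space.

Ghys \cite{Ghys} proved that, for a harmonic measure on a compact foliated space, almost every leaf has $0,1,2$ or a Cantor set of ends. His key proposition, that a Borel set meeting a generic leaf approaches all of its ends, is the model for our formulation of Theorem \ref{thm:core}. The unimodular counterpart of Theorem \ref{thm:ends} is due to Biringer and Raimbault \cite{BR}, and the no-core principle for unimodular manifolds to Ab\'ert and Biringer \cite{AB}. The topological argument in \S\ref{sec:ends}--\ref{sec:proof} is the classical one of Freudenthal and Hopf, variants of which appear in \cite{Ghys,BR,LS}.

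Curien \cite{Curien} showed that stationary random graphs have $0,1,2$ or infinitely many ends. Hartman and Kalma \cite{HK} proved the same for Schreier graphs of stationary random subgroups, using Kac's formula and without assuming the walk to be symmetric or finitely supported. These two results do not exclude isolated ends when there are infinitely many ends.

\section{Spaces and random walks}

We work in the setting of \cite[\S2]{LS}, which we now recall.

\subsection{Metric measure spaces}
A \emph{metric measure space} is a proper metric space $(M,d)$ together with a Radon measure $\vol=\vol_M$. Bounded sets therefore have finite volume. We write $B(p,r)$ for closed balls and $B^\circ(p,r)$ for open balls. A proper length space is geodesic by the Hopf--Rinow theorem \cite[Proposition I.3.7]{BH}.

Let $\MM$ be the space of isomorphism classes of pointed metric measure spaces, with the metrizable topology of \cite[\S3]{Bowen} (see Appendix \ref{appendix}). For each $M$ the map $q\mapsto(M,q)$ is continuous. Through this map, we regard a Borel function on $\MM$ as a Borel function on $M$.

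\subsection{Markov kernels}
Let $\SAT\subset\MM$ be a Borel set invariant under change of base point. As in \cite{LS}, a \emph{Markov kernel} $K$ with domain $\SAT$ acts both on the individual spaces and on $\SAT$. Namely, each space $M$ in $\SAT$ carries a Borel family $(K_q)_{q\in M}$ of probability measures on $M$, and their images under $q'\mapsto(M,q')$ form a Borel transition kernel on $\SAT$. Thus if $(X_j)$ is the walk on $M$, then $Y_j=(M,X_j)$ is the Markov chain on $\SAT$.

We write $\PP$ and $\EE$ for probability and expectation, with the starting point or the initial law as a subscript. Let $K^n_q$ be the law of $X_n$ when $X_0=q$. For a non-negative Borel function $f$ put $K^nf(q)=\int f\dd K^n_q$.

A probability measure $\nu$ on $\SAT$ is \emph{$K$-stationary} if $Y_1$ has law $\nu$ whenever $Y_0$ does. In that case the sequence $(Y_j)$ is stationary under $\PP_\nu$.

\begin{definition}
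\label{def:good}
The kernel $K$ is \emph{good} if there are $R,\varepsilon>0$ such that on every space $M$ in its domain it is:
\begin{itemize}
\item \emph{reversible}: $\int_E K_q(F)\dd\vol(q)=\int_F K_q(E)\dd\vol(q)$ for all Borel sets $E,F\subset M$;
\item \emph{bounded}: $K_q(B(q,R))=1$ for all $q\in M$;
\item \emph{centralized}: for each $q\in M$ there is $c_q>0$ such that $K_q(E)\ge c_q\vol(E)$ for all Borel sets $E\subset B(q,\varepsilon)$;
\item \emph{irreducible}: $\vol\ll\sum_{n\ge1}K^n_q$ for all $q\in M$.
\end{itemize}
\end{definition}

The definition in \cite{LS} also lists the invariance of $\vol$ under $K$, which is the case $E=M$ of reversibility. By monotone convergence, reversibility gives
\begin{equation}
\label{eq:sym}
\int_M f\cdot Kg\dd\vol=\int_M g\cdot Kf\dd\vol
\end{equation}
for all Borel functions $f,g:M\to[0,\infty]$.

\section{No geometric core}
\label{sec:core}

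Fix a good kernel $K$, a $K$-stationary probability measure $\nu$ and a Borel set $A$. We may assume that $A\subset\SAT$. The expected hitting time of $A$ is the Borel function
\[
h(x)=\EE_x\min\{j\ge0: Y_j\in A\}=\sum_{j\ge0}\PP_x(Y_0,\dots,Y_j\notin A),\qquad x\in\SAT,
\]
where $\min\emptyset=\infty$. The first lemma uses only stationarity.

\begin{lemma}
\label{lem:telescope}
For every $n\ge1$ we have $\int_A K^nh\dd\nu\le n$.
\end{lemma}

\begin{proof}
Put $a_j=\PP_\nu(Y_0,\dots,Y_j\notin A)$. By stationarity, the event $\{Y_n,\dots,Y_{n+j}\notin A\}$ also has probability $a_j$. It contains the event $\{Y_0,\dots,Y_{n+j}\notin A\}$, which has probability $a_{n+j}$ and is disjoint from $\{Y_0\in A\}$. Hence, by the Markov property,
\[
\int_A K^nh\dd\nu=\sum_{j\ge0}\PP_\nu(Y_0\in A;\ Y_n,\dots,Y_{n+j}\notin A)\le\sum_{j\ge0}(a_j-a_{n+j}).
\]
The last sum telescopes and is at most $a_0+\dots+a_{n-1}\le n$.
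\end{proof}

The next two lemmas concern a single space $M$ in the domain of $K$. The first of them uses irreducibility and centralization.

\begin{lemma}
\label{lem:local}
Let $f:M\to[0,\infty]$ be Borel. If some $p\in M$ satisfies $K^nf(p)<\infty$ for all $n\ge1$, then $f$ is integrable on every compact subset of $M$.
\end{lemma}

\begin{proof}
We have $\int Kf\dd K^n_p=K^{n+1}f(p)<\infty$ for all $n\ge 1$. By irreducibility, $Kf$ is finite $\vol$-almost everywhere. So an open ball $D$ of radius $\varepsilon/2$ is either null or contains a point $q$ with $Kf(q)<\infty$. In the second case $D\subset B(q,\varepsilon)$, and centralization gives $\int_Df\dd\vol\le Kf(q)/c_q<\infty$. Finitely many such balls cover any compact set.
\end{proof}

The last lemma uses boundedness and reversibility.

\begin{lemma}
\label{lem:reverse}
Let $M$ be a length space and $U\subset M$ a Borel set. Put
\[
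C=\{q\in M: d(q,\partial U)\le R\}\qquad\text{and}\qquad\sigma=\min\{j\ge0:X_j\notin U\}.
\]
If $\PP_q(\sigma<\infty)=1$ for $\vol$-almost every $q\in U$, then
\[
\vol(U)\le\int_C\EE_q\sigma\dd\vol(q).
\]
\end{lemma}

\begin{proof}
Define $Tf=1_U\cdot K(1_Uf)$. Then
\begin{align*}
T^j1_U(q)&=\PP_q(\sigma>j) &&\text{for } q\in M,\\
T^j1_C(q)&=\PP_q(\sigma>j,\ X_j\in C) &&\text{for } q\in U.
\end{align*}
Suppose that a walk started in $U$ leaves $U$. A geodesic from $X_{\sigma-1}$ to $X_\sigma$ meets $\partial U$ and almost surely has length at most $R$, so $X_{\sigma-1}\in C$. Therefore $\sum_{j\ge0}T^j1_C\ge1$ almost everywhere on $U$. The symmetry \eqref{eq:sym} passes from $K$ to $T$, and hence to each power $T^j$. It follows that
\[
\vol(U)\le\sum_{j\ge0}\int_UT^j1_C\dd\vol=\sum_{j\ge0}\int_CT^j1_U\dd\vol=\int_C\EE_q\sigma\dd\vol(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
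By Lemma \ref{lem:telescope}, $\nu$-almost every $(M,p)\in A$ is a length space with $K^nh(p)<\infty$ for all $n\ge1$. Fix such a space. By Lemma \ref{lem:local}, $h$ is integrable on compact subsets of $M$. In particular it is finite almost everywhere.

Let $U\subset M$ be a Borel set with compact boundary such that $(M,q)\notin A$ for all $q\in U$. The walk cannot reach $A$ before it leaves $U$, so $\EE_q\sigma\le h(q)$ for all $q\in M$. Hence Lemma \ref{lem:reverse} applies. The set $C$ is compact because $M$ is proper, and so
\[
\vol(U)\le\int_Ch\dd\vol<\infty.\qedhere
\]
\end{proof}

\section{Ends and complements of balls}
\label{sec:ends}

Throughout this section $M$ is a metric measure space which is a length space.

\subsection{The space of ends}
A \emph{$(p,r)$-component} is a connected component of $M\setminus B(p,r)$. Since balls are path connected, such a component is open and path connected, and its boundary lies in $B(p,r)$.

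The space $\Ends{M}$ is the inverse limit, over compact sets $Q\subset M$, of the sets of unbounded components of $M\setminus Q$. The components that make up an end are its \emph{neighborhoods}, and the ends with a given neighborhood form a basic open set. It suffices to let $Q$ range over the balls of integer radius about any one point. We use two standard facts.

\begin{enumerate}
\item[(E1)] \emph{All but finitely many $(p,r)$-components lie in $B(p,r+1)$.} Indeed, by following a geodesic towards $p$ we see that any other component meets the sphere of radius $r+1$. This sphere is compact, and it is covered by the components, which are open and disjoint.
\item[(E2)] \emph{An unbounded $(p,r)$-component is a neighborhood of some end, and one of infinite volume is a neighborhood of some end in $\EndsInf{M}$.} Indeed, by (E1) it is the union of a bounded set and finitely many $(p,r+1)$-components. One of these is again unbounded, or of infinite volume respectively, and we iterate.
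\end{enumerate}

By (E1), $\Ends{M}$ is the inverse limit of a sequence of finite sets. Hence it is compact, metrizable and zero-dimensional. The same holds for its closed subset $\EndsInf{M}$.

\begin{lemma}
\label{lem:far}
Let $V$ be a $(p,s)$-component and let $q\in V$ satisfy $d(p,q)>s+r$. Then one $(q,r)$-component contains $B(p,s)$, and all the others are contained in $V$.
\end{lemma}

\begin{proof}
The ball $B(q,r)$ is connected and misses $B(p,s)$, so it lies in $V$. A geodesic from a point outside $V$ to $p$ never enters $V$. Thus $M\setminus V$ is a connected set which contains $B(p,s)$ and misses $B(q,r)$. It lies in a single $(q,r)$-component.
\end{proof}

\subsection{Two properties of pointed spaces}
For $r\in\NN$ define the following sets of pointed length spaces:
\begin{align*}
A_r&=\{(M,p): \text{at least three $(p,r)$-components have infinite volume}\},\\
F_r&=\{(M,p): \text{some unbounded $(p,r)$-component has volume at most $r$}\}.
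\end{align*}
They are Borel subsets of $\MM$ by Lemma \ref{lem:borel}.

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Apply Theorem \ref{thm:core} to the countably many sets $A_r$ and $F_r$, and fix a length space $(M,p)$ outside the resulting null sets. Let $V$ be a $(p,s)$-component of infinite volume. For every $r$, the set $V\setminus B(p,s+r)$ has infinite volume and compact boundary. Therefore:
\begin{itemize}
\item[$(*)$] If $(M,p)$ belongs to $A_r$ or to $F_r$, then there is a point $q\in V$ with $d(p,q)>s+r$ such that $(M,q)$ belongs to the same set.
\end{itemize}

(1) Suppose that $|\EndsInf{M}|\ge3$. A large ball separates three of these ends, so $(M,p)\in A_r$ for some $r$. Let $\zeta\in\EndsInf{M}$, and let $V$ be the $(p,s)$-component that is a neighborhood of $\zeta$, where $s$ is arbitrary. Take $q$ as in $(*)$. By Lemma \ref{lem:far}, at least two $(q,r)$-components of infinite volume lie in $V$. By (E2), $V$ is a neighborhood of at least two points of $\EndsInf{M}$. Thus $\EndsInf{M}$ has no isolated points. By Brouwer's theorem \cite[Theorem 7.4]{Kechris}, a non-empty, compact, metrizable, zero-dimensional space without isolated points is a Cantor space.

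(2) Suppose that some end has a neighborhood of finite volume. Then $(M,p)\in F_r$ for all large $r$. Fix such an $r$, and let $\zeta\in\EndsInf{M}$. Since $\vol(M)=\infty$, every large $s$ satisfies $\vol(B(p,s))>r$. For such an $s$, let $V$ be the $(p,s)$-component that is a neighborhood of $\zeta$, and take $q$ as in $(*)$. Some unbounded $(q,r)$-component $W$ has volume at most $r$. It cannot contain $B(p,s)$, so $W\subset V$ by Lemma \ref{lem:far}. By (E2), $W$ is a neighborhood of some end. This end has finite volume, and $V$ is one of its neighborhoods. As $s$ is arbitrarily large, $\zeta\in\overline{\EndsFin{M}}$.
\end{proof}

\appendix

\section{Measurability}
\label{appendix}

By definition \cite[\S3]{Bowen}, $(M_n,p_n)\to(M,p)$ in $\MM$ if all these spaces embed isometrically in one proper space $Z$ so that they converge in the pointed Hausdorff topology and their measures converge in the weak-$*$ topology. In this situation:
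\begin{itemize}
\item $p_n\to p$, and every point of $M$ is the limit of a sequence $y_n\in M_n$;
\item every bounded sequence $y_n\in M_n$ has a subsequence converging to a point of $M$;
\item $\vol_M(G)\le\liminf\vol_{M_n}(G)$ for every open set $G\subset Z$.
\end{itemize}
The existence of midpoints passes to such limits, so the length spaces form a closed set $\LL\subset\MM$.

\begin{lemma}
\label{lem:borel}
The sets $A_r$ and $F_r$ are Borel.
\end{lemma}

\begin{proof}
Let $(M_n,p_n)\to(M,p)$ in $\LL$, realized in $Z$. Say that open sets $O_n\subset M_n$ \emph{absorb} an open set $O\subset M$ if each $y\in O$ has an open neighborhood $G\subset Z$ with $G\cap M_n\subset O_n$ for all large $n$. Covering compact subsets of $O$ by finitely many such $G$, we get
\begin{equation}
\label{eq:lsc}
\vol_M(O)\le\liminf\vol_{M_n}(O_n).
\end{equation}
Absorption is preserved by finite unions and intersections, and the balls $B^\circ(p_n,s)$ absorb $B^\circ(p,s)$.

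Let $W$ be a $(p,r)$-component and let $q_n\in M_n$ converge to $q\in W$. We claim that the $(p_n,r)$-components $W_n$ of the points $q_n$, which are defined for large $n$, absorb $W$. Given $y\in W$, join $q$ to $y$ by a path in $W$. For some $\delta>0$ this path stays at distance more than $r+\delta$ from $p$. Choose points $q=z^0,\dots,z^k=y$ on it with consecutive distances less than $\delta$. Choose $z^i_n\in M_n$ converging to $z^i$, with $z^0_n=q_n$. For large $n$ the connected balls $B^\circ(z^i_n,\delta)$ miss $B(p_n,r)$, and each contains the center of the next. So they all lie in $W_n$. For large $n$ the last one contains every point of $M_n$ within $\delta/2$ of $y$. This proves the claim.

\emph{The set $A_r$.} Put $b_s=\vol(B^\circ(p,s))$ and $c_s=\sup_O\vol(B^\circ(p,s)\cap O)$, where $O$ ranges over unions of at most two $(p,r)$-components. By the claim and \eqref{eq:lsc}, these are finite lower semicontinuous functions on $\LL$. If three components have infinite volume, then every $O$ misses one of them, so $b_s-c_s\to\infty$. Otherwise, by (E1), some $O$ has a complement of finite volume, and $b_s-c_s$ is bounded. Hence $A_r=\{\sup_{s\in\NN}(b_s-c_s)=\infty\}$ is Borel.

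\emph{The set $F_r$.} We show that it is closed. Suppose that each $M_n$ has an unbounded $(p_n,r)$-component $W_n$ of volume at most $r$. Given $s>r$, pick $q_n\in W_n$ with $d(p_n,q_n)=s$. A subsequence converges to a point $q\in M$ with $d(p,q)=s$. By the claim and \eqref{eq:lsc}, the $(p,r)$-component of $q$ has volume at most $r$. So components of volume at most $r$ reach arbitrarily far from $p$. By (E1), one of them is unbounded.
\end{proof}

\end{document}
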